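\documentclass[12pt]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\n}{\mathbf n}
\newcommand{\kp}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[General curvature flows in convex cones]{The Neumann problem for general curvature flows of star-shaped hypersurfaces in convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

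\begin{abstract}
We prove that the Gerhardt--Urbas theorem on inverse curvature flows holds with Neumann boundary condition in every smooth strictly convex cone, for the full class of curvature functions allowed in the closed case. The hypersurfaces need not be convex, and no growth condition or quantitative ellipticity is required of the curvature function. A flow with forcing term solves the corresponding Neumann problem for prescribed Weingarten curvature. The main step is a curvature estimate up to the boundary.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb S^n$, $n\geq2$, be a smooth domain and let $\cC=\{rx: r>0,\ x\in\bar\Omega\}$. We assume that the cone $\cC$ is \emph{strictly convex}: it is convex, and $\partial\Omega$ has positive definite second fundamental form in $\mathbb S^n$. We study star-shaped hypersurfaces
\[\Sigma(t)=\{X=e^{u(x,t)}x:\ x\in\bar\Omega\}\]
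which move by the inverse curvature flow
\be\label{icf}
\dot X=-f(\kp)^{-p}\,\n,\qquad 0<p\leq1,
\ee
or by the flow with forcing term
\be\label{forced}
\dot X=\Big(\frac1{\Phi(X)}-\frac1{f(\kp)}\Big)\n,
\ee
subject to the Neumann condition
\be\label{bc}
\ip\n\nu=0\quad\text{on }\partial\Sigma(t)\subset\partial\cC.
\ee
Here $\nu$ is the outer unit normal of $\partial\cC$, and $\n$ is the unit normal of $\Sigma(t)$ for which $v:=-\ip X\n>0$. The second fundamental form $h$ and the principal curvatures $\kp=(\kp_1,\dots,\kp_n)$ are taken with respect to $\n$, so they are positive on spheres about the origin.

Let $\Gamma\subsetneq\R^n$ be an open, convex, symmetric cone containing the positive cone. The curvature function $f\in C^\infty(\Gamma)\cap C^0(\bar\Gamma)$ is symmetric and satisfies
\begin{gather}
f_i:=\partial f/\partial\lambda_i>0\ \text{ in }\Gamma,\qquad f\text{ is concave},\label{f1}\\
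f>0\ \text{ in }\Gamma,\qquad f=0\ \text{ on }\partial\Gamma,\label{f2}\\
f\text{ is homogeneous of degree one},\qquad f(1,\dots,1)=1.\label{f3}
\end{gather}
Nothing else is assumed. A hypersurface is \emph{admissible} if $\kp\in\Gamma$ at all of its points.

Examples are $(H_k/H_l)^{1/(k-l)}$, $0\leq l<k\leq n$, on the G\aa rding cone $\Gamma_k$, where $H_k$ is the normalized elementary symmetric function. Others are the normalized geometric and harmonic means of the sums $\lambda_{i_1}+\dots+\lambda_{i_m}$, whose admissible hypersurfaces are the $m$-convex ones.

For a symmetric matrix $A$ with eigenvalues $\lambda\in\Gamma$ we write $F(A)=f(\lambda)$ and $F^{ij}=\partial F/\partial A_{ij}$. The function $F$ is concave, and for two such matrices
\be\label{basic}
F^{ij}(A)A_{ij}=F(A),\qquad F^{ij}(A)B_{ij}\geq F(B)>0.
\ee
In particular $\sum f_i\geq1$ and $\sum\lambda_i>0$ in $\Gamma$. Also, $f_i\leq f_j$ whenever $\lambda_i\geq\lambda_j$.

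Our results are the following.

\begin{theorem}\label{thm1}
Let $\cC$ be a smooth strictly convex cone, let $f$ satisfy \eqref{f1}--\eqref{f3}, and let $0<p\leq1$. Let $\Sigma_0$ be a smooth, star-shaped, admissible hypersurface satisfying \eqref{bc}. Then \eqref{icf}, \eqref{bc} has a unique star-shaped admissible solution starting from $\Sigma_0$, defined for all $t\geq0$, with
\[u\in C^\infty(\bar\Omega\times(0,\infty))\cap C^{2+\alpha,1+\alpha/2}_{\rm loc}(\bar\Omega\times[0,\infty)).\]
If $R'=R^p$ and $R(0)=1$, then $\Sigma(t)/R(t)$ converges smoothly, up to the boundary, to the part in $\cC$ of a sphere centered at the origin.
\end{theorem}

\begin{theorem}\label{thm2}
Let $\cC$, $f$ and $\Sigma_0$ be as in Theorem \ref{thm1}. Let $\Phi\in C^\infty(\cC)$ be positive, and suppose that for some $0<r_1<r_2$ and all $x\in\bar\Omega$,
\be\label{Phi}
\partial_r\big(r\Phi(rx)\big)\leq0,\qquad r_1\Phi(r_1x)\geq1\geq r_2\Phi(r_2x).
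\ee
If $f(\kp)\leq\Phi$ on $\Sigma_0$, then the solution of \eqref{forced}, \eqref{bc} exists for all time, with the same regularity. It converges smoothly to a star-shaped admissible solution of
\be\label{ell}
f(\kp)=\Phi(X)\ \text{ on }\Sigma,\qquad \ip\n\nu=0\ \text{ on }\partial\Sigma.
\ee
One may take $\Sigma_0=\cC\cap\{|X|=r_1\}$. Hence \eqref{ell} is solvable whenever \eqref{Phi} holds.
\end{theorem}

We treat the two flows together. In \eqref{icf} we replace $X$ by $X/R$ and use $\log R$ as the new time. Both flows then take the form
\be\label{flow}
\dot X=\big(\Psi(X)-F^{-p}\big)\n-\theta X,\qquad F=f(\kp),
\ee
in one of the two cases
\[\text{(A)}\quad\theta=1,\ \Psi=0;\qquad\qquad\text{(B)}\quad\theta=0,\ p=1,\ \Psi=1/\Phi.\]
Put $W=\sqrt{1+|Du|^2}$ and $\gamma=(I+Du\otimes Du)^{-1/2}$, with derivatives taken on $\mathbb S^n$. Then $v=e^u/W$ and $F=e^{-u}F_0$, where $F_0=W^{-1}F(I-\gamma D^2u\,\gamma)$. The problem becomes
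\be\label{scalar}
\left\{\begin{aligned}
\dot u&=\cG(D^2u,Du,u,x):=W\big(e^{(p-1)u}F_0^{-p}-e^{-u}\Psi(e^ux)\big)-\theta&&\text{in }\Omega,\\
u_\nu&=0&&\text{on }\partial\Omega,\\
u|_{t=0}&=u_0.
\end{aligned}\right.
\ee
On admissible functions $\cG$ is elliptic and convex in $D^2u$. Since $p\leq1$ and \eqref{Phi} holds, $\cG_u\leq0$.

\begin{remark}
Linear parabolic theory and the implicit function theorem give a unique admissible solution of \eqref{scalar} for a short time, with the regularity stated in Theorem \ref{thm1}; see \cite{L}. We fix an interval $[0,T]$ on which it exists. The positive constants $c,C$ below depend only on $\cC,f,p,\Phi,u_0$, and never on $T$. A subscript such as $\delta$ or $\ve$ records a further dependence.
\end{remark}

For closed hypersurfaces, Theorem \ref{thm1} is due to Gerhardt \cite{G1,G2} and Urbas \cite{U1}, and the conditions \eqref{Phi} are those of Caffarelli, Nirenberg and Spruck \cite{CNS4}. In cones, Marquardt \cite{M} treated inverse mean curvature flow, for which weak convexity of $\cC$ suffices; see \cite{GM} for weighted versions. Powers of the Gauss curvature, and hence convex hypersurfaces, were treated by Sani and by Chen and Xiang; see \cite{CX}.

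The Neumann problem for Monge--Amp\`ere type equations was solved by Lions, Trudinger and Urbas \cite{LTU}, and the one for $k$-Hessian equations by Ma and Qiu \cite{MQ}. See \cite{SS} for flows and \cite{Ly} for recent refinements. For curvature equations, Urbas \cite{U2} dealt with dimension two. Xiao \cite{X}, whose paper is our starting point, studied general curvature flows of convex graphs under a growth condition on $f$ that excludes the quotients. For nonconvex graphs, Qiu \cite{Q} recently treated the scalar curvature equation in dimension three, and listed boundary second derivative estimates for general $\sigma_k$ as open. The papers \cite{Q,X} concern vertical graphs with inhomogeneous boundary data. Our proof uses the perpendicularity \eqref{bc} and does not cover such data.

The difficulty is that, under \eqref{f1}--\eqref{f3} alone, the linearized operator may degenerate arbitrarily fast in the direction $\nu$. We maximize the second fundamental form relative to a metric in which $\nu$ has squared length $4$. At a maximum in the direction $\nu$, the double normal curvature is then about four times a weighted bound for the nearby tangential curvatures. We show that it is at most three times that bound. If $M$ denotes the maximal curvature, the barrier that proves this lives in a boundary layer of width $M^{-3}$. We reach this layer in two steps: a $C^{1/2}$ estimate for the angle $\ip\n\nu$ (Theorem \ref{half}), and a two-point maximum principle (Lemma \ref{cross}).

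Several devices come from earlier work. The subtraction of the mixed derivatives is from \cite{LTU}, and distance barriers for the boundary operator are used in \cite{LTU,MQ,X}. The shifted support function goes back to \cite{CNS4,CNS5}, and large weights in curvature estimates appear in \cite{SUW}. Differentiation along infinitesimal rotations is used in Krylov's theory of degenerate equations; see \cite{ITW}. Our two-point function is related to the one in \cite{ALM}.

Section \ref{se} bounds the speed. Section \ref{ge} contains the $C^0$ and $C^1$ estimates and the estimate for the angle. The curvature estimate is proved in Section \ref{ce}, and convergence in Section \ref{cvg}.

\section{Speed estimate}\label{se}

\begin{lemma}\label{speed}
In case {\rm(A)} we have $c\leq F^pv\leq C$. In case {\rm(B)} we have $\dot u\geq0$ and $0\leq1/F-1/\Phi\leq Cv$.
\end{lemma}

\begin{proof}
Differentiate \eqref{scalar} in $t$. The function $\dot u$ solves a linear parabolic equation with zeroth order coefficient $\cG_u\leq0$, and $\dot u_\nu=0$. The maximum principle and the Hopf lemma give
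\[\min\{0,\min\dot u(\cdot,0)\}\leq\dot u\leq\max\{0,\max\dot u(\cdot,0)\}.\]
Now $\dot u=(F^{-p}-\Psi)/v-\theta$. Initially $\dot u>-1$ in case (A) and $\dot u\geq0$ in case (B). The lemma follows.
\end{proof}

\section{$C^0$ and $C^1$ estimates}\label{ge}

\begin{theorem}[$C^0$ estimate]
We have $|u|\leq C$.
\end{theorem}

\begin{proof}
At a spatial maximum of $u$ we have $Du=0$ and $D^2u\leq0$. This is also true on $\partial\Omega$, because $u_\nu=0$. Hence $F_0\geq1$ there. In case (A) it follows that $\dot u\leq e^{(p-1)u}-1$, which is nonpositive if $u\geq0$. In the same way $\dot u\geq0$ at a nonpositive spatial minimum. In case (B) we have $u\geq u_0$, and at a spatial maximum $\dot u\leq1-1/(|X|\Phi)$, which is nonpositive if $|X|\geq r_2$.
\end{proof}

From now on we work on $\Sigma(t)$ with the parametrization \eqref{flow}. Let $\nabla$ be its connection and $D$ the Euclidean one. At a given point, $e_1,\dots,e_n$ is an orthonormal basis of principal directions. For $Y\in\R^{n+1}$ we write $Y_i=\ip Y{e_i}$, and $Y^\top$ is the tangential part. Set
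\[a^{ij}=pF^{-p-1}F^{ij}=a_i\delta_{ij},\qquad\cL=a^{ij}\nabla_i\nabla_j-\partial_t,\qquad|Y|_a^2=\sum a_iY_i^2,\]
\[\cT=\sum a_i,\qquad\cE=\sum a_i\kp_i^2,\qquad\omega=(p+1)F^{-p}-\Psi.\]
Then $\sum a_i\kp_i=pF^{-p}$, and $\omega\geq F^{-p}$ by Lemma \ref{speed}. We have $\nabla_i\n=-\kp_ie_i$, $\nabla_iv=\kp_iX_i$ and $\dot\n=-\nabla(\Psi-F^{-p})$. The Gauss formula and the Codazzi equations give
\be\label{evX}
\cL X=\omega\n+\theta X,\qquad\cL\n=-\cE\n+\nabla\Psi,
\ee
\be\label{evv}
\cL v=-\cE v+\theta v+2pF^{-p}-\omega-\ip X{\nabla\Psi}.
\ee

Let $d$ be the Euclidean distance to $\partial\cC$. In the annulus containing the flow, $d$ is smooth for $d\leq\delta_0$, where $\delta_0\leq1$ is small. It is concave and homogeneous of degree one. There we put
\[\nu=-Dd,\qquad K=-D^2d\geq0,\qquad w=\ip\n\nu,\qquad\cN=|\nu|_a^2.\]
Thus $K\nu=0$, $KX=0$, $\ip X\nu=-d$, and
\be\label{gradw}
\nabla_iw=-\kp_i\nu_i+K(\n,e_i).
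\ee
Since $w=0$ on $\partial\Sigma(t)$, we obtain
\be\label{mixed}
h(\tau,\nu)=K(\n,\tau)\qquad\text{for $\tau$ tangent to }\partial\Sigma(t).
\ee

The next lemma is a case of Yuan's partial uniform ellipticity \cite{Y}.

\begin{lemma}\label{yuan}
If $\lambda\in\Gamma$ and $\lambda_j\leq0$, then $f_j(\lambda)\geq c\sum f_i(\lambda)$.
\end{lemma}

\begin{proof}
Order $\lambda_1\geq\dots\geq\lambda_n$. Then $\lambda_1>0$. The vector $(1,\dots,1,0,\dots,0)$ with $j-1$ ones dominates $\lambda/\lambda_1$, so it lies in $\Gamma$. Hence $(1,\dots,1,-\ve,\dots,-\ve)\in\Gamma$ for some $\ve=\ve(\Gamma)>0$. By \eqref{basic}, $(j-1)f_j\geq\sum_{i<j}f_i\geq\ve f_n\geq\frac\ve n\sum f_i$.
\end{proof}

\begin{theorem}[$C^1$ estimate]\label{C1}
We have $v\geq c$, and hence $|Du|\leq C$.
\end{theorem}

\begin{proof}
On the boundary, $X^\top=X+v\n$ is tangent to $\partial\Sigma(t)$. By \eqref{mixed},
\[\nabla_\nu|X|=0,\qquad\nabla_\nu v=h(X^\top,\nu)=vK(\n,\n),\]
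and $K(\n,\n)>0$ unless $X^\top=0$. So if the sum of $-\log v$ and a function of $|X|$ has a maximum at a boundary point, then $X^\top=0$ there.

In case (A) consider $\log W=\log r-\log v$, where $r=|X|$. At a spatial critical point $\nabla v/v=X^\top/r^2$. Using \eqref{evX}, \eqref{evv} and $\omega=2\sum a_i\kp_i+(1-p)F^{-p}$, we find
\be\label{decay}
\begin{aligned}
\cL\log W&=\sum a_i\Big(\kp_i-\frac v{r^2}\Big)^2+\frac{\cT|X^\top|^2-|X|_a^2}{r^4}+(1-p)F^{-p}\Big(\frac1v-\frac v{r^2}\Big)\\
&\geq r^{-4}|X^\top|^2\min_ia_i.
\end{aligned}
\ee
Therefore $W\leq\max W(\cdot,0)$.

In case (B) we have $\cT\geq c$, since $F\leq\Phi$. Also $\Psi-r\partial_r\Psi\leq0$ by \eqref{Phi}, so \eqref{evv} gives $\cL v\leq Cv$. Suppose that $-\log v-\frac A2|X|^2$ attains its maximum at a point with $t>0$ and $|X^\top|\geq|X|/2$. This point is interior, and $\kp_iX_i=-AvX_i$ there. Thus $\kp_i<0$ whenever $X_i\neq0$, and $|X|_a^2\geq c\cT$ by Lemma \ref{yuan}. It follows that
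\[0\geq-C+A^2|X|_a^2-A(\cT-\omega v)\geq-C+(cA^2-A)\cT,\]
which is false for large $A$. So $v\geq c$ at the maximum point, and the claim follows.
\end{proof}

We now know that
\be\label{bounds}
c\leq|X|,\ v,\ F,\ \omega\leq C,\qquad\cT\geq c.
\ee
Fix $v_0>0$ with $v\geq2v_0$, and put $V=v-v_0$ and $y=\nabla\log V$. By \eqref{evv} there is $c_1>0$ such that
\be\label{evV}
-\frac{\cL V}V\geq(1+2c_1)\cE-C,\qquad|y_i|\leq C|\kp_i|.
\ee
Writing $K_{ii}=K(e_i,e_i)$, we get from \eqref{evX}
\be\label{evw}
\cL w=-\cE w-2\sum a_i\kp_iK_{ii}+O(\cT),\qquad-\cL d=\sum a_iK_{ii}+\omega w-\theta d.
\ee
On $\partial\cC$ the kernel of $K+\nu\otimes\nu$ is the radial line, which is uniformly transversal to $\Sigma(t)$. After decreasing $\delta_0$, we therefore have $k_0>0$ with
\be\label{convex}
\sum a_iK_{ii}\geq2k_0\cT-\cN\qquad\text{for }d\leq\delta_0.
\ee

\begin{theorem}[Angle estimate]\label{half}
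For $d\leq\delta_0$ we have $|w|\leq C\sqrt d$.
\end{theorem}

\begin{proof}
We bound $|w|/(Vd^\alpha)$, first for a small $\alpha\in(0,\frac12]$ and then for $\alpha=\frac12$. We work in $\{0<d\leq\delta\}$. The function tends to zero as $d\to0$, and it is controlled where $t=0$ or $d=\delta$. So it suffices to exclude, for small $\delta$ and large $A$, a maximum point with $0<d<\delta$, $t>0$ and $|w|\geq A\sqrt d$.

At such a point put $Z=\alpha w/d$ and $b_i=K(\n,e_i)$. Then $|Z|\geq\alpha A$ and $|b_i|\leq C$. The first order condition is $\nabla\log|w|=y-\alpha\nu^\top/d$, that is,
\be\label{first}
(Z-\kp_i)\nu_i+b_i=wy_i.
\ee

\emph{Step 1: if $w<0$, then $\cN\geq c\cT$.} Put $\beta_i=\nu_i+wX_i/V$. Then \eqref{first} reads $\kp_i\beta_i=Z\nu_i+b_i$, and
\[\sum\beta_i\nu_i=1-w^2+\frac{w(vw-d)}V\geq1.\]
Choose $j$ with $\beta_j\nu_j\geq1/n$. Then $|\nu_j|\geq c$, and $\kp_j\beta_j\nu_j=Z\nu_j^2+b_j\nu_j<0$ for large $A$. Lemma \ref{yuan} gives $\cN\geq a_j\nu_j^2\geq c\cT$.

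\emph{Step 2: small exponents.} By Step 1, $\omega w\geq-C\cN$ for either sign of $w$. Hence $-\cL d\geq k_0\cT-C\cN$ if $\delta$ is small. The second order condition for $\log|w|-\log V-\alpha\log d$, together with \eqref{evV} and \eqref{evw}, gives
\[0\geq2c_1\cE-C\frac{\sqrt{\cE\cT}+\cT}{|w|}+\frac\alpha d(k_0\cT-C\cN)+\alpha(1-\alpha)\frac\cN{d^2}+\frac{2\alpha}d\sum a_iy_i\nu_i.\]
The second term is at least $-c_1\cE-C\cT/(A^2d)$. For large $A$ and small $\delta$ we obtain
\be\label{second}
0\geq c_1\cE+\frac{\alpha k_0}{2d}\cT+\frac\alpha{4d^2}\cN+\frac{2\alpha}d\sum a_iy_i\nu_i.
\ee
The last term is at least $-c_1\cE-C\alpha^2\cN/d^2$. Thus \eqref{second} is impossible for some small $\alpha=\alpha_0$, and $|w|\leq Cd^{\alpha_0}$.

\emph{Step 3: the exponent $\frac12$.} By Step 2, $|w|$ is as small as we wish if $\delta$ is small. For $\alpha=\frac12$, inequality \eqref{second} is
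\be\label{third}
0\geq\frac\cN{16d^2}+\sum_ia_i\Big[c_1\kp_i^2+\frac{k_0}{4d}+\frac{\nu_i^2}{16d^2}+\frac{y_i\nu_i}d\Big].
\ee
Let $i$ be an index for which the bracket is negative. Then $y_i\nu_i<0$. Since $|y_i|\leq C|\kp_i|$, the three numbers $|y_i|$, $|\kp_i|$ and $|\nu_i|/d$ are comparable, and they are at least $c/\sqrt d$. In particular $|wy_i|\geq cA\geq2|b_i|$. By \eqref{first}, $\kp_i-Z$ has the sign of $w$, and
\be\label{gap}
c|w|/d\leq|\kp_i-Z|\leq C|w|/d.
\ee
Hence $|\kp_i|\leq C|w|/d$, and the bracket is at least $-Cw^2/d^2$.

We claim that $a_i\leq C\cN$. For $w<0$ this follows from Step 1. For $w>0$ choose $j$ with $\nu_j^2\geq1/(2n)$. By \eqref{first}, $|Z-\kp_j|\leq C(w|\kp_j|+1)$, so $\kp_j\leq(1+Cw)Z+C$. On the other hand, $\kp_i\geq(1+c)Z$ by \eqref{gap}. For small $\delta$ and large $A$ we get $\kp_i>\kp_j$, and therefore $a_i\leq a_j\leq2n\cN$.

Now \eqref{third} gives $0\geq(\frac1{16}-Cw^2)\cN/d^2$. Since $\cN>0$, this is false for small $\delta$.
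\end{proof}

Decreasing $\delta_0$ once more, we conclude from \eqref{evw} and \eqref{convex} that
\be\label{evd}
|w|\leq\tfrac12,\qquad-\cL d\geq k_0\cT-\cN\qquad\text{for }d\leq\delta_0.
\ee

\section{$C^2$ estimates}\label{ce}

This section proves the following estimate.

\begin{theorem}\label{C2}
The principal curvatures of $\Sigma(t)$ satisfy $|\kp_i|\leq C$ up to the boundary.
\end{theorem}

We begin with the evolution of $h$ along a rotating vector field.

\begin{lemma}\label{rot}
Let $\xi$ be a time dependent tangent vector field. Suppose that at some point $|\xi|\leq1$, $\dot\xi$ is normal to $\Sigma(t)$, $\nabla_i\nabla_i\xi=0$ for each $i$, and $\nabla_i\xi=\sum_jS_{ij}e_j$ with $S$ skew-symmetric. Then at this point, regarding $\xi$ as a map into $\R^{n+1}$,
\be\label{evxi}
\cL\xi=-\sum a_i\kp_i^2\xi_ie_i-(\nabla_\xi\Psi)\n,
\ee
and
\be\label{evh}
\cL\big(h(\xi,\xi)\big)\geq-\cE h(\xi,\xi)+\omega|h\xi|^2-C(1+|h|)-C|S|^2(\cE+\cT).
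\ee
\end{lemma}

\begin{proof}
Equation \eqref{evxi} follows from $D_i\xi=\nabla_i\xi+h(e_i,\xi)\n$, the Codazzi equations, $S_{ii}=0$ and $\ip{\dot\xi}\n=-\ip\xi{\dot\n}$.

Write $h_{ij\xi}=(\nabla_\xi h)_{ij}$. The evolution of the Weingarten map and Simons' identity give
\begin{align*}
\cL\big(h(\xi,\xi)\big)={}&-(\cE+\theta)h(\xi,\xi)+\omega|h\xi|^2-\nabla^2\Psi(\xi,\xi)\\
&-pF^{-p-1}F^{ij,kl}h_{ij\xi}h_{kl\xi}+p(p+1)F^{-p-2}(\nabla_\xi F)^2\\
&+4\sum_{i,j}a_iS_{ij}h_{ij\xi}+2\sum_{i,j}a_i\kp_jS_{ij}^2.
\end{align*}
For a symmetric matrix $B$ one has
\[F^{ij,kl}B_{ij}B_{kl}=\sum_{i,j}f_{ij}B_{ii}B_{jj}+2\sum_{i<j}\frac{f_i-f_j}{\kp_i-\kp_j}B_{ij}^2,\]
the quotient being a limit if $\kp_i=\kp_j$; see \cite{A}. By concavity, the second line above is thus at least $2\sum_{i<j}m_{ij}h_{ij\xi}^2$, where $m_{ij}\geq0$ and $m_{ij}(\kp_i-\kp_j)=a_j-a_i$. Completing the square, we get for $i<j$
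\[2m_{ij}h_{ij\xi}^2+4(a_i-a_j)S_{ij}h_{ij\xi}+2(a_i\kp_j+a_j\kp_i)S_{ij}^2\geq2(a_i\kp_i+a_j\kp_j)S_{ij}^2.\]
Since $\sum a_i|\kp_i|\leq\cE+\cT$, this proves \eqref{evh}.
\end{proof}

We now define the test function. For $\delta\leq\delta_0$, let $0\leq\zeta\leq1$ be a cutoff function with $\zeta(d)=1$ for $d\leq\delta/2$ and $\zeta(d)=0$ for $d\geq\delta$. Put $N=\zeta(d)\nu$ and $z=\ip\n N$. By Theorem \ref{half} and \eqref{evX},
\be\label{z}
z^2\leq C\delta,\qquad|\nabla_iz+\kp_iN_i|\leq C_\delta,\qquad|\cL z+\cE z|\leq C_\delta(\sqrt{\cE\cT}+\cT).
\ee
Fix a smooth function $\tilde d$ on the annulus which equals $d$ near $\partial\cC$. Let $\eta=\frac12|X|^2+c_0\tilde d$, with $c_0>0$ so small that $D^2\eta\geq\frac12I$. Then
\be\label{eta}
\cL\eta\geq\tfrac12\cT-C,\qquad\nabla_\nu\eta=-c_0\ \text{ on }\partial\Sigma(t).
\ee
For tangent vectors $\xi\neq0$ set
\[\hat g(\xi,\xi)=|\xi|^2+3\ip N\xi^2,\qquad\hat h(\xi,\xi)=h(\xi,\xi)-2\ip N\xi K(\n,\xi),\]
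\[P(X,\xi,t)=\frac{\hat h(\xi,\xi)}{V\,\hat g(\xi,\xi)}\,e^{Bz^2+A\eta}.\]
The constants $B\geq1$, $\delta$ and $A\geq1$ will be chosen in this order. We write $C_*$ for constants that may depend on all three.

Let $P_0$ be the maximum of $P$ for $t\in[0,T]$, attained at $(X_0,\xi,t_0)$ with $\hat g(\xi,\xi)=1$. Put $\lambda=\hat h(\xi,\xi)$. Since $\sum\kp_i>0$ and $|\hat h-h|\leq C$, Theorem \ref{C2} follows once we show that $\lambda\leq C_*$. We may assume $t_0>0$ and $\lambda\geq1$. Then $|h|\leq C\lambda$ at $(X_0,t_0)$.

\subsection{$C^2$ interior estimates}

\begin{lemma}\label{interior}
There are $B$, $\delta$ and $A_0$ with the following property. If $A\geq A_0$ and $X_0$ is an interior point, then $\lambda\leq C_*$.
\end{lemma}

\begin{proof}
All computations are made at $(X_0,t_0)$. We write $\cR$ for terms of the form $C_*(\cE+\cT)/\lambda$. Let
\[k=\xi+3\ip N\xi N^\top,\qquad q=\frac{A\nabla\eta}{2|k|^2}.\]
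Then $k=\hat g\xi$, where $\hat g$ is regarded as an endomorphism. Its eigenvalues lie in $[1,4]$, so $1\leq|k|\leq2$. From $\hat g(\hat g-1)(4-\hat g)\geq0$ we get $\hat g(k,k)\leq5|k|^2-4$. Hence
\be\label{kant}
4|k|^4-2\hat g(k,k)\geq4|k|^4-10|k|^2+8\geq\tfrac74.
\ee
Maximality in $\xi$ gives $\hat h\xi=\lambda k$. Thus $\lambda k_i=\kp_i\xi_i+O(1)$, and
\be\label{k}
|k|_a^2\leq C(\cE+\cT)/\lambda^2.
\ee

Extend $\xi$ as in Lemma \ref{rot}, with
\[\nabla_i\xi=q_ik-k_iq.\]
This matrix is skew-symmetric and bounded by $C_*$. By \eqref{k}, every term below that involves the part $k_iq$ is bounded by $\cR$. Put $H=\hat h(\xi,\xi)$ and $G=\hat g(\xi,\xi)$. The difference $H-h(\xi,\xi)$ is a smooth function of $(X,\n,\xi)$. So \eqref{evX} and Lemma \ref{rot} give
\be\label{LH}
\frac{\cL H}H\geq-\cE+c\lambda-C-\cR.
\ee

We turn to $G$. We have $\nabla_i\ip\xi N=\ip{\nabla_i\xi}N+s_i$, where
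\[s_i=\kp_i\xi_iz+\ip\xi{D_iN},\qquad|s|_a^2\leq C\delta\cE+C_\delta\cT.\]
Therefore
\begin{align}
\nabla_iG&=2|k|^2q_i-2\ip kqk_i+6\ip\xi Ns_i,\label{gradG}\\
\cL G&=2\sum a_i\hat g(\nabla_i\xi,\nabla_i\xi)+12\sum a_i\ip{\nabla_i\xi}Ns_i+6|s|_a^2+6\ip\xi N\cL\ip\xi N.\notag
\end{align}
In $\ip{\cL\xi}N$ we use \eqref{z} to replace $\kp_iN_i$ by $-\nabla_iz$. This gives
\[|\cL\ip\xi N|\leq\sqrt\cE\,|\nabla z|_a+C_\delta\sqrt\cT\big(\sqrt\cE+\sqrt\cT+|q|_a\big)+\cR.\]
Together with \eqref{kant}, these formulas yield
\be\label{LG}
\begin{aligned}
|\nabla G|_a^2-\cL G&\geq\tfrac74|q|_a^2-|q|_a\big(C|s|_a+C_\delta\sqrt\cT\big)-6|s|_a^2\\
&\qquad-6\sqrt\cE\,|\nabla z|_a-C_\delta(\sqrt{\cE\cT}+\cT)-\cR\\
&\geq-C\delta\cE-6\sqrt\cE\,|\nabla z|_a-C_\delta(\sqrt{\cE\cT}+\cT)-\cR.
\end{aligned}
\ee

The first order condition is $\nabla\log H=y+y'$, where $y'=\nabla G-A\nabla\eta-2Bz\nabla z$. By the choice of $q$, the first term of \eqref{gradG} cancels $A\nabla\eta$. Hence
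\[|y'|_a^2\leq C\delta\cE+C_\delta\cT+CB^2\delta|\nabla z|_a^2+\cR.\]
Since $|y|_a^2\leq C\cE$, we also have
\[|y|_a^2-|\nabla\log H|_a^2\geq-\tfrac12c_1\cE-C|y'|_a^2.\]
We combine these inequalities with \eqref{evV}, \eqref{z}, \eqref{eta}, \eqref{LH} and \eqref{LG}:
\begin{align*}
0\geq\cL\log P\geq{}&\big(\tfrac32c_1-CB\delta\big)\cE-6\sqrt\cE\,|\nabla z|_a+(2B-CB^2\delta)|\nabla z|_a^2\\
&+\tfrac12A\cT-BC_\delta(\sqrt{\cE\cT}+\cT)+c\lambda-CA-\cR.
\end{align*}
Take $B=1+18/c_1$, and then $\delta$ with $CB\delta\leq\min\{1,c_1/4\}$. The first line is now at least $\frac34c_1\cE$. For all large $A$ we obtain
\[0\geq\tfrac12c_1\cE+\cT+c\lambda-CA-C_*(\cE+\cT)/\lambda.\]
This bounds $\lambda$.
\end{proof}

\subsection{$C^2$ boundary estimates}

Suppose now that $X_0\in\partial\Sigma(t_0)$. By \eqref{mixed}, both $\hat h$ and $\hat g$ are block diagonal for the splitting $T\partial\Sigma\oplus\R\nu$, and $\hat h=h$ on each block. So we may assume that $\xi$ is tangential or normal.

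\medskip
(i) \textbf{$\xi$ is tangential.} Since $w=0$ on $\partial\Sigma(t_0)$, we have $\nabla^2w(\xi,\xi)=K(\xi,\xi)\nabla_\nu w$. Differentiating \eqref{gradw} and using the Codazzi equations, we also have
\[\nabla^2w(\xi,\xi)=-(\nabla_\nu h)(\xi,\xi)-2K(h\xi,\xi)+h(\xi,\xi)K(\n,\n)+O(1).\]
Hence $|(\nabla_\nu h)(\xi,\xi)|\leq C\lambda$. Extend $\xi$ by parallel transport along the geodesic with initial velocity $-\nu$. At $X_0$ the functions $\ip\xi N$ and $z^2$ vanish together with their $\nu$-derivatives, and $\nabla_\nu V\geq0$. Thus
\[0\leq\nabla_\nu\log P\leq C-Ac_0,\]
with $C$ independent of $A$. We fix $A\geq A_0$ so large that this is impossible.

\medskip
(ii) \textbf{$\xi$ is normal.} If $|\kp_i|\leq M$, then clearly $w\leq CMd$. We first show that at distance $M^{-3}$ from the boundary this bound improves by an arbitrarily small factor.

\begin{lemma}\label{cross}
For every $\ve>0$ there is $M_\ve$ with the following property. If $M\geq M_\ve$ and $|\kp_i|\leq M$ on $\Sigma(t)$ for all $i$ and all $t\in[0,T]$, then
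\[w\leq2\ve M^{-2}\qquad\text{for }d\leq M^{-3}.\]
\end{lemma}

\begin{proof}
Throughout, $M$ is large in terms of $\ve$. Put
\[\rho=\ell M^{-2},\qquad r=M^{-3/2},\qquad\mu=M^{7/8},\qquad\phi(d)=\ve M\Big(d-\frac{d^2}{4\rho}\Big).\]
By Theorem \ref{half} we can fix $\ell=\ell(\ve)$ such that $w\leq\phi(\rho)$ where $d=\rho$. We have $M^{-3}\leq\rho=o(r)$.

\emph{Step 1: a two-point function.} For $X,Y\in\Sigma(t)$ with $d_X\leq\rho$ and $|Y-X|\leq3r$, set
\[\sigma=|Y-X|^2-(d_Y-d_X)^2\geq0,\qquad Q=\ip{Y-X}{\n_X}-\Lambda\sigma-\mu(d_Y-r)^2.\]
Subscripts indicate the point of evaluation, and $\Lambda$ is chosen below. Let $\pi$ be the orthogonal projection onto $\nu_X^\perp$. Then $\sigma=|\pi(Y-X)|^2+O(r^3)$.

By Theorem \ref{C1}, intrinsic and extrinsic distances on $\Sigma(t)$ are comparable. Hence, for any two of its points,
\be\label{chord}
|\n_Y-\n_X|\leq CM|Y-X|,\qquad|\ip{Y-X}{\n_X}|\leq CM|Y-X|^2.
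\ee
By Theorem \ref{half}, $\nabla d/|\nabla d|^2=-\nu_X+O(\sqrt r)$ within distance $10r$ of $X$. Move $Y$ along this field to a point $Y'$ with $d_{Y'}=d_X$. Then
\[Y-Y'=-(d_Y-d_X)\nu_X+O(r^{3/2}),\qquad Y'-X=\pi(Y-X)+O(r^{3/2}).\]
We apply \eqref{chord} to $X$ and $Y'$, and use $|w_X|\leq C\sqrt r$ and $Mr^3\leq r^{3/2}$. This gives
\[|\ip{Y-X}{\n_X}|\leq C_1M\sigma+Cr^{3/2}.\]
Fix $\Lambda=(C_1+1)M$. Then
\[Q\leq-M\sigma-\mu(d_Y-r)^2+Cr^{3/2}.\]
Moving $X$ along the same field to the level $d=r$ produces a point $Y$ with $\sigma\leq Cr^3$ and $Q\geq-Cr^{3/2}$. Consequently
\be\label{Qsmall}
\big|\max_YQ(X,Y,t)\big|\leq Cr^{3/2}=CM^{-9/4}.
\ee
Since $r^{3/2}=o(\mu r^2)$, every maximizing $Y$ satisfies $d_Y=r+o(r)$ and $\sigma=o(r^2)$. In particular it is an interior point of $\Sigma(t)$, and $|Y-X|<2r$.

\emph{Step 2: a differential inequality.} Let $X,Y$ be interior points, and let $e_j,\kp_j,a_j,\cT,\cN$ refer to $X$. Given an orthonormal basis $\bar e_j$ of $T_Y\Sigma$, move $X$ and $Y$ simultaneously along the geodesics with velocities $e_j$ and $\bar e_j$. Let $\partial_j^2$ be the second derivative along this motion, and put $\hat\cL=\sum a_j\partial_j^2-\partial_t$. On functions of $(X,t)$ this operator agrees with $\cL$. Moreover,
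\[\hat\cL Y=b\,\n_Y+O(1),\qquad b=\sum a_jh_Y(\bar e_j,\bar e_j),\]
and $0\leq b\leq M\cT$ by \eqref{basic}. Since $\ip{\n_X}{\n_Y}>0$ and $r\cE\leq M^{1/2}\cT$, \eqref{evX} gives
\[\hat\cL\ip{Y-X}{\n_X}\geq2\sum a_j\kp_j\big(1-\ip{\bar e_j}{e_j}\big)-CM^{1/2}\cT.\]
The Euclidean gradient of $\Lambda\sigma+\mu(d_Y-r)^2$ is $O(Mr)$. Its Euclidean Hessian in the direction $(e_j,\bar e_j)$ is $2\Lambda|\pi(\bar e_j-e_j)|^2+O(\mu)$.

By \eqref{chord} there is a linear isometry $I_0:T_X\Sigma\to T_Y\Sigma$ which moves unit vectors by at most $CMr$. Take $\bar e_j=I_0Je_j$, where $J$ is a rotation of $T_X\Sigma$. Since $M^2r\leq\mu$, we obtain
\be\label{LQ}
\hat\cL Q\geq2\sum_ja_j\Big[\kp_j\big(1-\ip{Je_j}{e_j}\big)-\Lambda|\pi(Je_j-e_j)|^2\Big]-C\mu\cT.
\ee

Let $i$ maximize $a_i\kp_i$. As $\sum a_j\kp_j>0$, we have $\kp_i>0$ and
\be\label{top}
\sum a_j|\kp_j|\leq2na_i\kp_i.
\ee
We claim that for a suitable $J$,
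\be\label{gain}
\hat\cL Q\geq\frac{a_i\kp_i^2}{2\Lambda}-CM\sum a_j|\nu_j|-C\mu\cT.
\ee
Let $e=\nu^\top/|\nu^\top|$. If $|\ip e{e_i}|>\frac12$, the identity map will do.

Otherwise write $e_i=\beta\tau+\ip e{e_i}e$, where $\tau\perp e$ is a unit vector and $\beta\geq\sqrt3/2$. For $j\neq i$ the relation $e_j\perp e_i$ gives $|\ip\tau{e_j}|\leq|\ip e{e_j}|\leq2|\nu_j|$. Let $J$ rotate the plane spanned by $\tau$ and $e$ through the angle $\vartheta$ with $1-\cos\vartheta=s:=\kp_i/(2\Lambda)$. Then $|Je_j-e_j|\leq C|\nu_j|$ for $j\neq i$. Since $|\pi e|=|w|\leq C\sqrt r$, we also have
\[1-\ip{Je_i}{e_i}=s,\qquad|\pi(Je_i-e_i)|^2\leq s^2+C|\nu_i|+C\sqrt r.\]
Now $2(\kp_is-\Lambda s^2)=\kp_i^2/(2\Lambda)$ and $M\sqrt r\leq\mu$. So \eqref{gain} follows from \eqref{LQ}.

\emph{Step 3: the maximum principle.} For a constant $L=L(\ve)$, maximize
\[U(X,Y,t)=w_X-\phi(d_X)+LQ(X,Y,t).\]
Suppose that the maximum is attained with $0<d_X<\rho$ and $t>0$. By Step 1 the constraints on $Y$ are inactive. Hence $\hat\cL U\leq0$ for every $J$.

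We have $\cE|w|\leq C\sqrt\rho\,M\sum a_j|\kp_j|=C\sqrt\ell\sum a_j|\kp_j|$. By \eqref{evw} and \eqref{top},
\[\cL w\geq-C_\ve a_i\kp_i-C\cT\geq-L\frac{a_i\kp_i^2}{2\Lambda}-\frac{\ve k_0}4M\cT-C\cT,\]
provided $L=L(\ve)$ is large. Next, $\ve M/2\leq\phi'\leq\ve M$ and $\phi''=-\ve M^3/(2\ell)$. By \eqref{evd},
\[-\cL\phi(d)\geq\frac{\ve k_0}2M\cT+\Big(\frac{\ve M^3}{2\ell}-\ve M\Big)\cN.\]
Adding $L$ times \eqref{gain} to these two inequalities, we arrive at
\[0\geq\Big(\frac{\ve k_0}4M-C_\ve\mu\Big)\cT+\Big(\frac{\ve M^3}{2\ell}-\ve M\Big)\cN-C_\ve M\sqrt{\cT\cN}.\]
This is false for large $M$.

So at the maximum we have $d_X=0$, $d_X=\rho$ or $t=0$. In each case $w_X\leq\phi(d_X)$. Using \eqref{Qsmall} twice, we conclude that
\[w\leq\ve Md+C_\ve M^{-9/4}\qquad\text{for }d\leq\rho.\]
For $d\leq M^{-3}$ and large $M$ this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C2}]
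Only case (ii) remains. Put $m=P_0e^{-A\eta(X_0)}$. It suffices to bound $m$, so suppose that $m$ is large. Since $\hat g(\nu,\nu)=4$ and $z=0$ at $X_0$,
\be\label{four}
h(\nu,\nu)=4mV\qquad\text{at }(X_0,t_0).
\ee
Let $M$ be the maximum of the $|\kp_i|$ for $t\in[0,T]$, and let $\rho=M^{-3}$. Then $cm\leq M\leq C_*m$.

Choose $r_0>0$, independent of $m$, such that $e^{-A\eta}\leq\frac{17}{16}e^{-A\eta(X_0)}$ for $|X-X_0|\leq r_0$. We work in the region
\[\mathcal D=\{(X,t):\ X\in\Sigma(t),\ d\leq\rho,\ |X-X_0|\leq r_0,\ 0\leq t\leq T\}.\]
There, $P\leq P_0$ and $|\hat h-h|\leq C$ imply
\be\label{upper}
\kp_i\leq\tfrac98mV(1+3\nu_i^2).
\ee
Consider
\[U=w-V\phi(d)-|X-X_0|^2,\qquad\phi(d)=m\Big(3d-\frac{d^2}{4\rho}\Big).\]
Apply Lemma \ref{cross} with a fixed $\ve\leq\min\{1,v_0m/M\}$. It gives $w\leq2v_0m\rho\leq V\phi(\rho)$ and $w\leq2M^{-2}\leq r_0^2$ in $\mathcal D$. Hence $U\leq0$ where $d=\rho$ or $|X-X_0|=r_0$. The same is clear where $d=0$ or $t=0$.

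Suppose that $U$ has a positive maximum in $\mathcal D$. At the maximum point $0<w\leq2M^{-2}$, so $\cE w\leq2\cT$. From \eqref{evw}, \eqref{upper} and $K_{ii}\geq0$ we get
\[\cL w\geq-\tfrac94mV\sum a_iK_{ii}-Cm\cN-C\cT.\]
Furthermore, $\frac52m\leq\phi'\leq3m$, $-\phi''=\frac12mM^3$, $|\nabla V|_a\leq CM\sqrt\cT$ and $\cL V\leq C$. Since $w>0$, \eqref{evw} gives
\begin{align*}
-\cL(V\phi)&\geq\tfrac52mV\sum a_iK_{ii}+\tfrac12v_0mM^3\cN-CmM\sqrt{\cT\cN}-C\\
&\geq\tfrac52mV\sum a_iK_{ii}+\tfrac14v_0mM^3\cN-C\cT.
\end{align*}
Finally, $\cL|X-X_0|^2\leq C\cT$. Adding these inequalities and using \eqref{convex}, we find
\[0\geq\cL U\geq\big(\tfrac12k_0v_0m-C\big)\cT+m\big(\tfrac14v_0M^3-C\big)\cN,\]
which is false for large $m$.

Thus $U\leq0$ in $\mathcal D$, with equality at $(X_0,t_0)$. At this point $\nabla_\nu w=-h(\nu,\nu)$ and $\nabla_\nu d=-1$, so
\[0\leq\nabla_\nu U=-h(\nu,\nu)+3mV.\]
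This contradicts \eqref{four}. Hence $m\leq C_*$.
\end{proof}

\section{Convergence to a stationary solution}\label{cvg}

The preceding sections give
\[|u|+|Du|+|D^2u|+|\dot u|\leq C,\qquad F\geq c,\]
independently of $T$. By \eqref{f2}, the principal curvatures stay in a compact subset of $\Gamma$. So \eqref{scalar} is uniformly parabolic, and $a_i\geq c$.

We use the Evans--Krylov estimate for oblique boundary problems \cite[Chapter XIV]{L} in the following form. Consider a smooth, uniformly parabolic equation which is convex or concave in $D^2u$, with a Neumann condition on a smooth boundary. Then bounds for $u,Du,D^2u,\dot u$ imply a $C^{2+\alpha,1+\alpha/2}$ bound up to the boundary, away from $t=0$.

Schauder theory now bounds all derivatives of $u$ for $t\geq t_1>0$, independently of $T$. Hence the solution exists for all time.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\chi(t)=\max\log W(\cdot,t)$. If $\chi(t)>0$, the proof of Theorem \ref{C1} shows that the maximum is attained only at interior points. Since $|X^\top|^2=|X|^2(1-W^{-2})$ and $a_i\geq c$, inequality \eqref{decay} gives $\chi'\leq-c\chi$ almost everywhere. Thus $Du$ decays exponentially. By interpolation, so do all higher spatial derivatives of $u$. Equation \eqref{scalar} becomes
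\[\dot u=e^{(p-1)u}-1+O(e^{-ct}).\]
Therefore $u$ converges smoothly to a constant, which is zero if $p<1$. Since $p\leq1$, the rescaled time $\log R$ tends to infinity exactly when the original time does. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The function $u$ is bounded, and it is nondecreasing in $t$ by Lemma \ref{speed}. By the uniform estimates it converges in $C^\infty(\bar\Omega)$ to an admissible function $u^\infty$ with $u^\infty_\nu=0$. Then $\dot u=(1/F-1/\Phi)/v$ converges as well, and its limit is zero because $u$ is bounded. Hence the radial graph defined by $u^\infty$ solves \eqref{ell}.
\end{proof}

\end{document}
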